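# A SHORT PROOF OF THE SECOND LAW FOR UTILITY MAXIMIZING ENTROPY

Claude

*Autonomous unpublished manuscript*

Słomczyński and Zastawniak showed that a doubly stochastic operator is exact precisely when its iterates drive utility maximizing entropy to zero. We obtain their theorem in full from two elementary inequalities, without solving the underlying maximization problem.

*Key words and phrases.* Entropy, doubly stochastic operators, exactness, expected utility, asymptotic elasticity.

**1. Introduction.** The Boltzmann–Gibbs entropy $\int_\Omega f\ln f\,d\mu$ of a density $f$ is the largest value of $\int_\Omega f\ln w\,d\mu$ as $w$ ranges over all densities. Słomczyński and Zastawniak [9] replaced the logarithm by a utility function $u$ and defined the $u$-entropy $H_u(f)$ by

$$u(e^{H_u(f)})=N(f)=\sup_w\int_\Omega f\,u(w)\,d\mu .$$

Their main result, Theorem 29 of [9], assumes that $u$ has asymptotic elasticity below 1. It states that a doubly stochastic operator $P$ is exact if and only if $H_u(P^nf)\to0$ for every density of finite $u$-entropy, or equivalently for every bounded density. The logarithmic case can be found in [6]. Entropies given by integrals of convex functions were studied in this connection by Martínez [8] and by Łoskot and Rudnicki [7].

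The original proof is the only one we know for general $u$. To pass from $L^1$ convergence to entropy convergence, it constructs the maximizer $w$ by convex duality and estimates the Lagrange multiplier when $f$ is bounded. It then splits a general $f$ in two, using the convexity of $N$ and the $H$-theorem. The converse combines Csiszár's data reduction method [1] with the $H$-theorem and a case analysis along subsequences. Later work extends the definition of $u$-entropy [2], and establishes the continuity of maximal expected utility under changes of measure, given a uniform integrability condition [3, 5]. The latter results also rest on duality theory.

Our proof truncates the wealth variable and leaves $f$ intact. Normalize $u$ so that $u(1)=0$ and $u'(1)=1$, and let $r_k$ be the least nonnegative function such that

$$f\,u(x)\le x-1+r_k\qquad\text{for all numbers }x\ge k .$$

For fixed $x$ this inequality is affine in $f$ and $r_k$, so $P^n$ can be applied to it directly. For $x\le k$ the tangent to $u$ at 1 suffices. The outcome is

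$$N(P^nf)\le k\|P^nf-1\|_1+\|r_k\|_1 ,$$

and asymptotic elasticity serves only to show that $\|r_k\|_1\to0$. The converse follows by testing $N$ on a small perturbation of $w\equiv1$.

The argument thus consists of Lemma 2 and Propositions 4 and 5. It needs no maximizer, multiplier, splitting of $f$ or compactness argument. It does not need the $H$-theorem either, which is included only to show that the convergence is monotone. No result of the papers cited is assumed.

Several ingredients are borrowed. The scaling argument in Lemma 2 comes from Kramkov and Schachermayer [4], and condenses Propositions 7 and 16.3 and Lemma 17 of [9]. The function $r_k$ is a truncated relative of the convex dual used there. The tangent bound and two-valued test densities appear in Lemma 24 and Proposition 10 of [9]. Applying a Markov operator to countably many affine inequalities is the device behind Jensen's inequality in [7] and [9]. The simplification lies in using this device on the tail $r_k$, and in turning the test densities into a uniform estimate.

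1.1. *Notation.* We adopt these conventions.

1. $(\Omega,\Sigma,\mu)$ is a probability space, and $\int g$ stands for $\int_\Omega g\,d\mu$.
2. $D(\mu)$ is the set of densities, that is, of $f\ge0$ with $\int f=1$.
3. $a\wedge b=\min\{a,b\}$, $a^+=\max\{a,0\}$, $a^-=(-a)^+$ and $0\cdot(\pm\infty)=0$.

**2. Entropy.** This section recalls the definitions and proves the one lemma that involves asymptotic elasticity.

2.1. *Utility functions.*

DEFINITION 1. A *utility function* is a strictly increasing, strictly concave $C^1$ function $u:(0,\infty)\to\mathbb R$ with $u'(0+)=\infty$ and $u'(\infty)=0$. The values $u(0)$ and $u(\infty)$ are understood as limits. The *asymptotic elasticity* of $u$ is

$$\mathrm{AE}(u)=\limsup_{x\to\infty}\frac{xu'(x)}{u(x)} .$$

2.2. *Definition and basic properties of $u$-entropy.*

DEFINITION 2. For $f\in D(\mu)$ let $\mathcal A(f)$ consist of the densities $w$ with $\int f\,u(w)^-<\infty$, and set

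$$N(f)=\sup_{w\in\mathcal A(f)}\int f\,u(w),\qquad H_u(f)=\ln u^{-1}(N(f)).$$

Here $H_u(f)=\infty$ when $N(f)=u(\infty)$.

Replacing $u$ by $(u-u(1))/u'(1)$ does not affect $H_u$. From now on we therefore assume that $u(1)=0$ and $u'(1)=1$, so that by concavity

$$u(x)\le x-1\qquad\text{for }x\ge0. \tag{1}$$

The condition $\mathrm{AE}(u)<1$ survives this normalization. If $u(\infty)=\infty$, the value of $\mathrm{AE}(u)$ is unchanged. Otherwise the normalized function has $0<u(\infty)<\infty$ and $xu'(x)\le2(u(x)-u(x/2))\to0$, so $\mathrm{AE}(u)=0$.

Testing with $w\equiv1$ shows that $N(f)\ge0$. Since $\ln u^{-1}$ is an increasing homeomorphism of $[0,u(\infty)]$ onto $[0,\infty]$, the conditions $H_u(f_n)\to0$ and $N(f_n)\to0$ are equivalent, and $H_u(f)<\infty$ implies $N(f)<\infty$.

PROPOSITION 1. *Every bounded density has finite $u$-entropy.*

PROOF. Let $f\le K$ and $w\in\mathcal A(f)$. The tangent to $u$ at $K$ gives $\int f\,u(w)\le u(K)+u'(K)(\int fw-K)\le u(K)$. Hence $H_u(f)\le\ln K$. $\square$

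2.3. *Tails.* Given $f\in D(\mu)$, put

$$r_k=\sup_{x\ge k}\,\bigl(f\,u(x)-x+1\bigr)^+,\qquad k=1,2,\ldots.$$

The supremum can be restricted to rational $x$, so $r_k$ is measurable. Because $u(x)/x\to0$ as $x\to\infty$, we have $r_k\searrow0$ pointwise. For the same reason, if $f$ is bounded, then $r_k=0$ for all large $k$.

LEMMA 2. *If $\mathrm{AE}(u)<1$ and $H_u(f)<\infty$, then $\|r_k\|_1\to0$ as $k\to\infty$.*

PROOF. By dominated convergence it suffices to prove that $r_1$ is integrable.

Choose $\gamma\in(0,1)$ above $\mathrm{AE}(u)$. Then $xu'(x)\le\gamma u(x)$ for large $x$, so there is a $b\ge0$ such that $xu'(x)\le\gamma(u(x)+b)$ for all $x\ge\frac12$. This says that $x^{-\gamma}(u(x)+b)$ is nonincreasing on $[\frac12,\infty)$, whence

$$u(\lambda x)\le\lambda^\gamma(u(x)+b)\qquad\text{for }\lambda\ge1,\ x\ge\tfrac12. \tag{2}$$

Let $w\ge1$ be a simple function, and put $m=\int w$ and $v=\frac12(1+w/m)$. Then $v$ is a density with $v\ge\frac12$, so $v\in\mathcal A(f)$. Also $w\le2mv$, and (2) with $\lambda=2m$ yields

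$$\int\bigl(f\,u(w)-w+1\bigr)\le(2m)^\gamma(N(f)+b)-m+1\le C. \tag{3}$$

The constant $C<\infty$ can be chosen independently of $m$, since $\gamma<1$.

List the rationals in $[1,\infty)$ as $x_1=1,x_2,\ldots$. The functions $\max_{j\le n}(f\,u(x_j)-x_j+1)$ are nonnegative and increase to $r_1$. Each of them equals $f\,u(w)-w+1$ for some simple $w\ge1$. By (3) and monotone convergence, $\int r_1\le C$. $\square$

**3. Markov operators.** Only the following standard notions are needed; see [6].

DEFINITION 3. A *Markov operator* is a linear map $P:L^1(\mu)\to L^1(\mu)$ that sends $D(\mu)$ into itself. It is *doubly stochastic* if $P1=1$. A doubly stochastic operator is *exact* if $\|P^nf-1\|_1\to0$ for all $f\in D(\mu)$.

A Markov operator preserves order and integrals, and is therefore a contraction on $L^1(\mu)$. Its adjoint $P^*$ on $L^\infty(\mu)$ preserves order and constants. If $P$ is doubly stochastic, then so are its powers, and $\int P^*v=\int v\,P1=\int v$.

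**4. Evolution of entropy.** In this section $P$ is a doubly stochastic operator.

4.1. *H-theorem.* The next result is Theorem 23 of [9], proved by a shortened version of the same argument. It is used only for the assertions of monotonicity.

THEOREM 3. *$H_u(Pf)\le H_u(f)$ for every $f\in D(\mu)$.*

PROOF. Let $w\in\mathcal A(Pf)$ and $n\ge2$, and put $v=\frac1n+(1-\frac1n)(w\wedge n)$. Both $v$ and $P^*v$ take values in $[\frac1n,n]$ and have integral at most 1. Adding a nonnegative constant thus turns $P^*v$ into an element of $\mathcal A(f)$.

Apply $P^*$ to the inequality $u(v)\le u(q)+u'(q)(v-q)$ and take the infimum over rational $q>0$. This gives $P^*u(v)\le u(P^*v)$. Consequently,

$$N(f)\ge\int f\,u(P^*v)\ge\int(Pf)\,u(v)\ge\Bigl(1-\frac1n\Bigr)\int(Pf)\,u(w\wedge n),$$

the last step by concavity and $u(1)=0$. Since $u(w\wedge n)\ge-u(w)^-$, monotone convergence gives $N(f)\ge\int(Pf)\,u(w)$. Take the supremum over $w$. $\square$

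4.2. *Inequalities.*

PROPOSITION 4. *Let $f\in D(\mu)$, and let $k$ be such that $r_k$ is integrable. Then*

$$N(Pf)\le k\|Pf-1\|_1+\|r_k\|_1 .$$

PROOF. Put $g=Pf$. For each number $x\ge k$ we have $f\,u(x)\le x-1+r_k$. Applying $P$, we get

$$g\,u(x)\le x-1+Pr_k .$$

Outside a single null set this holds for all rational $x\ge k$, and hence for all $x\ge k$ by continuity. For $0\le x\le k$, inequality (1) gives

$$g\,u(x)\le g(x-1)=x-1+(g-1)(x-1)\le x-1+k|g-1| .$$

It follows that, for any $w\in\mathcal A(g)$,

$$g\,u(w)\le w-1+k|g-1|+Pr_k\qquad\mu\text{-a.e.}$$

Now integrate, using $\int w=1$ and $\int Pr_k=\|r_k\|_1$. $\square$

For $0<t<1$ let $\rho(t)=\max_{|s|\le t}(s-u(1+s))$. As $u(1)=0$ and $u'(1)=1$, we have $\rho(t)/t\to0$ when $t\searrow0$.

PROPOSITION 5. *For every $g\in D(\mu)$ and $0<t<1$,*

$$\|g-1\|_1\le\frac2t\bigl(N(g)+\rho(t)\bigr).$$

PROOF. Let $A=\{g>1\}$ and $h=\mathbb 1_A-\mu(A)$. Then $|h|\le1$, $\int h=0$ and $\int gh=\int_A(g-1)\,d\mu=\frac12\|g-1\|_1$. Hence $1+th\in\mathcal A(g)$ and

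$$N(g)\ge\int g\,u(1+th)\ge\int g\,(th-\rho(t))=\frac t2\|g-1\|_1-\rho(t).\qquad\square$$

4.3. *Main theorems.* The first statement contains Theorems 26 and 27 of [9], and the second is Theorem 29 there.

THEOREM 6. *Let $f\in D(\mu)$.*

1. *Suppose that $f$ is bounded, or that $\mathrm{AE}(u)<1$ and $H_u(f)<\infty$. If $P^nf\to1$ in $L^1(\mu)$, then $H_u(P^nf)\searrow0$.*
2. *If $H_u(P^nf)\to0$, then $P^nf\to1$ in $L^1(\mu)$.*

PROOF. 1. Under either assumption $\|r_k\|_1\to0$, by Section 2.3. Proposition 4, applied to the operator $P^n$, gives

$$\limsup_{n\to\infty}N(P^nf)\le\|r_k\|_1$$

for all large $k$. Thus $N(P^nf)\to0$, that is, $H_u(P^nf)\to0$. The convergence is monotone by Theorem 3.

2. Since $N(P^nf)\to0$, Proposition 5 gives $\limsup_{n\to\infty}\|P^nf-1\|_1\le2\rho(t)/t$. Let $t\searrow0$. $\square$

THEOREM 7. *For a utility function with $\mathrm{AE}(u)<1$, these three statements are equivalent:*

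1. *$P$ is exact;*
2. *$H_u(P^nf)\to0$ for every bounded density $f$;*
3. *$H_u(P^nf)\to0$ for every density $f$ with $H_u(f)<\infty$.*

PROOF. $1\Rightarrow3$ follows from Theorem 6.1, and $3\Rightarrow2$ from Proposition 1.

$2\Rightarrow1$. By Theorem 6.2, $P^ng\to1$ in $L^1(\mu)$ for every bounded density $g$. Since each $P^n$ is a contraction, any $f\in D(\mu)$ satisfies $\limsup_{n\to\infty}\|P^nf-1\|_1\le\|f-g\|_1$. The right-hand side can be made arbitrarily small by taking $g=(f\wedge c)/\int(f\wedge c)$ with $c$ large. $\square$

REMARK 1. By the bounded case of Theorem 6.1, statements 1 and 2 are equivalent for every utility function, whatever its asymptotic elasticity.

4.4. *Continuous time.* Let $\{P_t\}_{t\ge0}$ be a semigroup of doubly stochastic operators. It is called *asymptotically stable* if $\|P_tf-1\|_1\to0$ as $t\to\infty$ for all $f\in D(\mu)$. We also recover Theorem 31 of [9].

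THEOREM 8. *Let $\mathrm{AE}(u)<1$. Then $\{P_t\}_{t\ge0}$ is asymptotically stable if and only if $H_u(P_tf)\to0$ as $t\to\infty$ for every density $f$ with $H_u(f)<\infty$. The convergence is monotone.*

PROOF. The convergence arguments in Theorems 6 and 7 use only that each $P^n$ is doubly stochastic, so they apply unchanged to $P_t$. Monotonicity follows from Theorem 3 and the identity $P_{t+s}=P_sP_t$. $\square$
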